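# Expansions and existence of discrete localities

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns the discrete localities of Chermak and Gonzalez [CG] and the main theorems of Chermak's sequel [Ch2]. Theorems A1 and A2 of [Ch2] expand a proper locality $(\mathcal L,\Delta,S)$ to larger sets of objects without changing its lattice of partial normal subgroups. Theorem B of [Ch2] shows that its fusion system is saturated. All three assume that $S$ has the *normalizer-increasing property*: $P<Q\le S$ implies $P<N_Q(P)$. We answer two questions.

1. What remains true if no condition is placed on $S$?
2. Does a saturated fusion system, with no locality given in advance, determine a proper locality?

We first fix terminology, following [Ch2]. All $p$-groups are countable and locally finite, and maps act on the right. A *Sylow* subgroup is a maximal $p$-subgroup containing a conjugate of every $p$-subgroup. A group $G$ with Sylow subgroups has *characteristic $p$* if $C_G(O_p(G))\le O_p(G)$.

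Let $\mathcal F$ be a fusion system on a $p$-group $S$. A *stratification* is a closure operator $X\mapsto X^\star$ on the subgroups of $S$ with three properties: the set $\Omega$ of *closed* subgroups is $\mathcal F$-invariant, chains in $\Omega$ have bounded length, and each $\mathcal F$-isomorphism $X\to Y$ extends to an $\mathcal F$-isomorphism $X^\star\to Y^\star$. The fusion system of a locality has a stratification whose closed subgroups are the groups $S_w$, for $w$ a word in $\mathcal L$.

Write $\dim X$ for the greatest length of a chain in $\Omega$ ending at $X^\star$. A subgroup $X$ is *fully normalized* if $\dim N_S(X)$ is maximal in its conjugacy class $X^{\mathcal F}$. The set of centric subgroups is $\mathcal F^c$. A centric subgroup lies in $\mathcal F^{cr}$ if it has a fully normalized conjugate $X$ with $X=O_p(N_{\mathcal F}(X))$. A subgroup is *subcentric*, or lies in $\mathcal F^s$, if it has a fully normalized conjugate $X$ with $O_p(N_{\mathcal F}(X))$ centric.

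Call $Y\le S$ *good* if

- $\operatorname{Aut}_{\mathcal F}(Y)$ is countable and locally finite, with Sylow subgroup $\operatorname{Aut}_S(Y)$; and
- $Y$ is *receptive*: each $\mathcal F$-isomorphism $\alpha:X\to Y$ extends to $N_\alpha=\{x\in N_S(X)\mid \alpha^{-1}c_x\alpha\in\operatorname{Aut}_S(Y)\}$.

Then $\mathcal F$ is *saturated* [Ch2, 8.2] if it has a stratification and every subgroup has a good conjugate.

**Definition 0.1.** A locality $(\mathcal L,\Delta,S)$ on $\mathcal F$ is *weakly proper* if:

- (W1) every closed member of $\mathcal F^{cr}$ lies in $\Delta$;
- (W2) $N_{\mathcal L}(P)$ has characteristic $p$ for every closed $P\in\Delta$.

A *proper* locality satisfies both conditions with the word "closed" deleted, and has $S$ normalizer-increasing. For such $S$ the two notions agree (3.3). The following theorem therefore contains Theorems A1 and A2 of [Ch2].

**Theorem A.** *Let $(\mathcal L,\Delta,S)$ be a weakly proper locality on $\mathcal F$, and let $\Delta^+\supseteq\Delta$ be $\mathcal F$-closed.*

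(a) *$\mathcal L$ has an expansion to a weakly proper locality $(\mathcal L^+,\Delta^+,S)$ on $\mathcal F$ if and only if every closed member of $\Delta^+$ is subcentric.*

(b) *Such an expansion is generated by $\mathcal L$ and has the same closed subgroups as $\mathcal L$. It is unique up to a unique isomorphism extending the identity on $\mathcal L$.*

(c) *The map $\mathcal N\mapsto\mathcal N\cap\mathcal L$ is an isomorphism from the poset of partial normal subgroups of $\mathcal L^+$ to that of $\mathcal L$.*

The restriction to closed subgroups is forced. If one merely erases the condition on $S$ from the definition of "proper", then Theorem A1 becomes false (Example 3.6). For saturation, even (W2) can be dropped.

**Theorem B.** *The fusion system of any locality satisfying (W1) is saturated and inductive.*

We turn to the second question. An isomorphism of localities over $S$ is *rigid* if it is the identity on $S$.

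**Theorem C.** *Let $S$ be nilpotent. A fusion system $\mathcal F$ on $S$ is saturated if and only if it is the fusion system of a proper locality. In that case, for each $\mathcal F$-closed set $\Delta$ with $\mathcal F^{cr}\subseteq\Delta\subseteq\mathcal F^s$ there is a proper locality $(\mathcal L,\Delta,S)$ on $\mathcal F$, and it is unique up to rigid isomorphism.*

This applies, for instance, to every $p$-subgroup $S$ of $GL_n(\overline{\mathbb F}_p)$. One would like the same statement for all $S$ with the normalizer-increasing property. Both existence and uniqueness fail, already for hypercentral groups, which have that property.

**Theorem D.** *For every prime $p$, each of the following occurs over a metabelian hypercentral $p$-group.*

(a) *Two proper localities have the same fusion system and the same objects, but are not rigidly isomorphic.*

(b) *A saturated fusion system is not the fusion system of any proper locality.*

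For finite $S$, existence and uniqueness is Chermak's theorem [Ch1] (see also [O1], [GL]), and the subcentric range is due to Henke [He]. Levi and Libman [LL] proved the analogue for discrete $p$-toral groups (see also [M1]). We deduce Theorem C from the finite case, using the obstruction theory of [BLO2]. The proof of Theorem B follows the strategy of [BCGLO, Theorem 2.2], as does Chermak's. Theorem A uses the elementary expansions of [Ch2], quoted in 3.5.

We do not reconsider the statement on local subsystems in [Ch2, Theorem B(b)]. We also leave open whether Theorem C holds for virtually nilpotent $S$.

## Section 1: Closed subgroups and good pairs

Let $\mathcal F$ be a stratified fusion system on $S$. Dimension is constant on conjugacy classes, intersections of closed subgroups are closed, and $(X\phi)^\star=X^\star\phi$ whenever $\phi$ is defined on $X^\star$. If $X\le Y$ have the same dimension, then $X^\star=Y^\star$. Say that $X$ is *closed in* $Y$ if $X=X^\star\cap Y$. Write $N_S(X,Y)=N_S(X)\cap N_S(Y)$.

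**Lemma 1.1.**

(a) *Each $X\le S$ has a finite subgroup $X_0$ with $X_0^\star=X^\star$.*

(b) *If $X<Y$ and $X$ is closed in $Y$, then $\dim N_Y(X)>\dim X$.*

(c) *An $\mathcal F$-homomorphism $N_S(X)\to N_S(Y)$ taking $X$ onto $Y$ is surjective if the two normalizers have the same dimension.*

*Proof.* For (a), take a finite subgroup of largest dimension.

For (b), let $y\in Y-X$ and set $E=\langle X_0,y\rangle$, a finite $p$-group. Some element of $E-X$ normalizes $E\cap X$. It then normalizes $(E\cap X)^\star\cap Y=X$, and it does not lie in $X^\star$.

In (c) the map extends to an isomorphism $N_S(X)^\star\to N_S(Y)^\star$, which carries the normalizer of $X$ onto that of $Y$. ∎

**(1.2)** Let $G$ be countable and locally finite, with a maximal $p$-subgroup $T$. Call $G$ *finite-dimensional* if chains of finite intersections of conjugates of $T$ have bounded length. Then $G$ is a locality, so $T$ is a Sylow subgroup by [CG, §3]. Every subgroup $H$ of $G$ is again finite-dimensional, because its maximal $p$-subgroups have the form $H\cap T^g$. Also, $T$ maps onto a Sylow subgroup of each quotient of $G$: a $p$-subgroup of the quotient can be lifted along an ascending chain of finite subgroups.

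Let $W$ be good, and set $H=\operatorname{Aut}_{\mathcal F}(W)$ and $T=\operatorname{Aut}_S(W)$. For $Y\le W$, call $(W,Y)$ a *good pair* if $N_T(Y)$ is a Sylow subgroup of $N_H(Y)$.

**Lemma 1.3.** *In this notation:*

(a) *For each $X\le W$ there is $\beta\in H$ such that $(W,X\beta)$ is a good pair.*

*Now let $(W,Y)$ be a good pair, and let $\phi:W'\to W$ be an $\mathcal F$-isomorphism with $X\phi=Y$.*

(b) *Some $\mathcal F$-homomorphism defined on $W'N_S(W',X)$ takes $W'$ onto $W$ and $X$ onto $Y$.*

(c) *If $R\le N_S(W',X)$ and $\phi$ conjugates $\operatorname{Aut}_R(X)$ into $\operatorname{Aut}_{N_S(W,Y)}(Y)$, then $\phi|_X$ extends to $W'R$.*

(d) *Suppose that $N_S(Y)\le N_S(W)$, that every $\mathcal F$-automorphism of $Y$ extends to one of $W$, and that for each $U\in Y^{\mathcal F}$ some $\mathcal F$-homomorphism $N_S(U)\to N_S(Y)$ takes $U$ onto $Y$. Then $Y$ is good.*

*Proof.* Each $\alpha\in H$ extends to $N_\alpha$, hence to $N_\alpha^\star$. So $N_\alpha$ is closed in $N_S(W)$. It is the preimage of $T\cap T^{\alpha^{-1}}$, and therefore $H$ is finite-dimensional. Conjugating a Sylow subgroup of $N_H(X)$ into $T$ gives (a).

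For (b), choose $\gamma\in N_H(Y)$ such that $\phi\gamma$ conjugates $\operatorname{Aut}_{N_S(W',X)}(W')$ into $N_T(Y)$, and extend $\phi\gamma$ by receptivity.

In (c), $\phi$ conjugates $\operatorname{Aut}_R(W')$ into $C_H(Y)N_T(Y)$, which has $N_T(Y)$ as a Sylow subgroup. So the same argument works with $\gamma\in C_H(Y)$.

In (d), $\operatorname{Aut}_{\mathcal F}(Y)$ is a quotient of $N_H(Y)$, and $\operatorname{Aut}_S(Y)$ is the image of $N_T(Y)$. This gives the first condition for goodness. Given an isomorphism $\alpha:U\to Y$, take $\psi:N_S(U)\to N_S(Y)$ with $U\psi=Y$, and set $\eta=(\psi|_U)^{-1}\alpha$. Then $N_\alpha\psi\le N_\eta$. By (c), applied to an extension of $\eta$ to $W$, the map $\eta$ extends to $N_\eta$. Hence $\alpha$ extends to $N_\alpha$. ∎

**Corollary 1.4.**

(a) *If $Y$ is good and $X\in Y^{\mathcal F}$, some $\mathcal F$-homomorphism $N_S(X)\to N_S(Y)$ takes $X$ onto $Y$. Thus saturated systems are inductive.*

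(b) *If $X^\star$ has a good conjugate, so does $X$.*

(c) *If $\mathcal F$ is saturated, the good subgroups are the fully normalized ones. In particular, $\mathcal F^{cr}$ and $\mathcal F^s$ do not depend on the stratification.*

*Proof.* For (a), apply 1.3(b) to $(Y,Y)$. For (b), choose a good pair $(W,Y)$ conjugate to $(X^\star,X)$. As $W=Y^\star$, the hypotheses of 1.3(d) follow from 1.3(b) and the extension of isomorphisms to closures. Part (c) follows from (a) and 1.1(c). ∎

## Section 2: The fusion system of a locality

We use the following facts about a locality $(\mathcal L,\Delta,S)$ on $\mathcal F$, from [CG, §§2–3].

**(2.1)**

(a) A word $w$ is in the domain $\mathbf D$ of the product $\Pi$ if and only if $S_w\in\Delta$, and then $c_{\Pi(w)}$ extends $c_w$. So every $\mathcal F$-homomorphism defined on an object has the form $c_g$.

(b) For $P\in\Delta$, $N_{\mathcal L}(P)$ is a subgroup. If $P\le S_g$, then $c_g$ is an isomorphism $N_{\mathcal L}(P)\to N_{\mathcal L}(P^g)$, and these isomorphisms are compatible with products. If $P$ is fully normalized, $N_S(P)$ is a Sylow subgroup of $N_{\mathcal L}(P)$.

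(c) Every subgroup of $\mathcal L$ normalizes an object. This holds in any pre-locality whose poset of subgroups $S_w$ is finite-dimensional.

For a fully normalized object $P$, finite intersections of $N_S(P)$ with its conjugates in $N_{\mathcal L}(P)$ have the form $S_w\cap N_S(P)$. Hence all subgroups of $\mathcal L$ are finite-dimensional.

**Proof of Theorem B.** A fully normalized object $P$ is good. Indeed, $\operatorname{Aut}_{\mathcal F}(P)=N_{\mathcal L}(P)/C_{\mathcal L}(P)$, so the first condition holds. If $\alpha=c_g$ has image $P$, then $(N_\alpha)^g\le C_{\mathcal L}(P)N_S(P)$. Some $h\in C_{\mathcal L}(P)$ conjugates $(N_\alpha)^g$ into $N_S(P)$, and $c_{gh}$ extends $\alpha$ to $N_\alpha$.

We argue by downward induction on dimension. By 1.4(b) it suffices to treat a closed, fully normalized $V\notin\Delta$, assuming that all subgroups of larger dimension have good conjugates. Set $N=N_S(V)$. For $U,U'\in V^{\mathcal F}$, write $U\to U'$ if some $\mathcal F$-homomorphism $N_S(U)\to N_S(U')$ takes $U$ onto $U'$.

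*Step 1: $U\to V$ for all $U\in V^{\mathcal F}$.*

Call $U$ *maximal* if $U\to U'$ implies $U'\to U$. By 1.1(c), $V$ is maximal, and every $U$ has an arrow to a maximal conjugate. We claim:

$(*)$ If $U,U'$ are maximal, $U<P\le N_S(U)$, and $\phi:P\to S$ is an $\mathcal F$-homomorphism with $U\phi=U'$, then $U\to U'$.

Use downward induction on $\dim P$. After extending $\phi$, we may take $P$ closed in $N_S(U)$. Then $P'=P\phi$ is closed in $N_S(U')$. If $P=N_S(U)$ or $P'=N_S(U')$, we are done.

Otherwise $N_S(P,U)$ and $N_S(P',U')$ have dimension greater than $\dim P$, by 1.1(b). Choose a good pair $(P_0,U_0)$ conjugate to $(P,U)$, and a maximal $U_1$ with $U_0\to U_1$. By 1.3(b) and induction, $U\to U_1$ and $U'\to U_1$. Maximality of $U'$ gives $(*)$.

Any isomorphism between conjugates of $V$ is a composite of maps $c_{g_i}:U_{i-1}\to U_i$. Since $U_{i-1}$ is closed and is not an object, $U_{i-1}<N_{S_{g_i}}(U_{i-1})$. Choose homomorphisms $\psi_i$ realizing $U_i\to V_i$, with $V_i$ maximal. Then $\psi_{i-1}^{-1}c_{g_i}\psi_i$ is a map as in $(*)$ from $V_{i-1}$ to $V_i$. Thus there is an arrow between any two maximal conjugates, and Step 1 follows.

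Now take all $V_i=V$, with the first and last $\psi_i$ the identity. The same factorization shows:

$(**)$ $\operatorname{Aut}_{\mathcal F}(V)$ is generated by restrictions of $\mathcal F$-homomorphisms $\phi:P\to N$ with $V<P\le N$ and $V\phi=V$.

*Step 2: there is $W$ with $V<W\trianglelefteq N$ such that every $\mathcal F$-automorphism of $V$ extends to one of $W$.*

If $V$ is centric, (W1) allows us to take $W=O_p(N_{\mathcal F}(V))$. Otherwise set $C=C_S(V)$ and $W=VC$. Then $W>V$ by Step 1.

We show that $\phi|_V$ extends to an automorphism of $W$ for each $\phi$ as in $(**)$, by downward induction on $\dim P$. Again take $P$ closed in $N$, and set $P'=P\phi$.

If $C\le P$, then $W\phi\le W$. So $\phi|_W$ extends to an automorphism of $W^\star$, which preserves $V$ and hence $W$. The case $C\le P'$ is symmetric.

In the remaining case, $PN_C(P)$ and $P'N_C(P')$ have dimension greater than $\dim P$, by 1.1(b). Let $\chi$ be an isomorphism from $(P',V)$ to a good pair $(P_0,U_0)$, and let $\psi$ realize $U_0\to V$. By 1.3(c), $\phi\chi|_V$ extends to $PN_C(P)$ and $\chi|_V$ extends to $P'N_C(P')$. By induction, both $\phi\chi\psi|_V$ and $\chi\psi|_V$ extend to automorphisms of $W$. Hence so does $\phi|_V$.

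*Step 3.* Choose a good pair $(W_0,U_0)$ conjugate to $(W,V)$. Lemma 1.3(b) gives a homomorphism $N\to N_S(U_0)$ carrying $(W,V)$ to $(W_0,U_0)$, and it is an isomorphism by 1.1(c). Transported along it, Steps 1 and 2 are the hypotheses of 1.3(d) for $(W_0,U_0)$. So $U_0$ is good. ∎

## Section 3: Theorem A

Throughout, $(\mathcal L,\Delta,S)$ is weakly proper on $\mathcal F$. The first lemma replaces the normalizer-increasing property. It reduces the relevant case of Thompson's $A\times B$ lemma to finite groups.

**Lemma 3.1.** *If $R\le P$ are closed and $P\in\Delta$, then $N_{\mathcal L}(P)\cap N_{\mathcal L}(R)$ has characteristic $p$.*

*Proof.* Set $G=N_{\mathcal L}(P)$ and $Q=O_p(G)$. Choose a finite $X$ with $X^\star=R$. Then $C_Q(X)\le N_Q(R)$, so a $p'$-element $a$ of $N_G(R)$ that centralizes $O_p(N_G(R))$ centralizes $X$ and $C_Q(X)$.

The group $Q$ is a union of finite $\langle a\rangle\times X$-invariant subgroups. By Thompson's lemma $a$ centralizes each of them, so $a=1$. Thus the centralizer of $O_p(N_G(R))$ in $N_G(R)$ is a normal $p$-subgroup. ∎

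**Lemma 3.2.** *Let $P$ be a fully normalized object such that $G=N_{\mathcal L}(P)$ has characteristic $p$. Then $P\in\mathcal F^s$. If $O_p(G)=P$, then $P\in\mathcal F^{cr}$.*

*Proof.* Set $Q=O_p(N_{\mathcal F}(P))$. Then $O_p(G)\le Q$, so $C_S(Q)\le Q$. Given an $\mathcal F$-homomorphism $\phi:Q\to S$, choose $\psi:N_S(P\phi)\to N_S(P)$ with $P\phi\psi=P$. Then $Q\phi\psi=Q$, whence $C_S(Q\phi)\le Q\phi$. So $Q$ is centric.

If $O_p(G)=P$, then $\operatorname{Aut}_{\mathcal F}(P)=G/Z(P)$. Since $\operatorname{Aut}_Q(P)$ is normal in this group, $Q\trianglelefteq G$ and $Q=P$. ∎

**Lemma 3.3.**

(a) *Each $g\in\mathcal L$ is a product $\Pi(w)$, where $S_w=S_g$ and every entry of $w$ normalizes a closed member of $\mathcal F^{cr}$. Hence any restriction of $\mathcal L$ whose objects include these subgroups is weakly proper on $\mathcal F$, generates $\mathcal L$, and has the same closed subgroups.*

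(b) *The set of closed members of $\mathcal F^{cr}$ does not depend on the stratification.*

(c) *If $S$ is normalizer-increasing, then $\mathcal L$ is proper.*

*Proof.* (a) Use downward induction on the dimension of $P=S_g$. The case $P=S$ is clear. Otherwise let $P_0$ be a fully normalized conjugate of $P$. Choose $x,y\in\mathcal L$ conjugating $P$ and $P^g$ respectively to $P_0$, with $N_S(P)\le S_x$ and $N_S(P^g)\le S_y$. Then $g=\Pi(x,h,y^{-1})$ with $h\in N_{\mathcal L}(P_0)$.

Induction applies to $x$ and $y^{-1}$. It applies to $h$ unless $O_p(N_{\mathcal L}(P_0))=P_0$, and in that case $P_0\in\mathcal F^{cr}$ by 3.2. The resulting word $w$ satisfies $P\le S_w\le S_g=P$.

(b), (c) Let $P=O_p(N_{\mathcal F}(P))$. The subgroup $N_{P^\star}(P)$ is normal in $N_{\mathcal F}(P)$, so it equals $P$. Hence $P=P^\star$ if $P$ is closed for some other stratification (apply 1.1(b) to that one), or if $S$ is normalizer-increasing.

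In the latter case, $p$-local subgroups of a subgroup of $\mathcal L$ of characteristic $p$ again have characteristic $p$ [Ch2, 6.5(b)]. For any object $P$, apply this to $N_{\mathcal L}(P)\le N_{\mathcal L}(P^\star)$. ∎

**Proposition 3.4.** *Let $R\notin\Delta$ be closed and fully normalized, with $Q=O_p(N_{\mathcal F}(R))$ centric. Assume that every subgroup of $S$ properly containing a conjugate of $R$ is an object. Then $M=N_{\mathcal L}(R)$ is a subgroup of characteristic $p$, with Sylow subgroup $N=N_S(R)$.*

*Proof.* By (W1), $Q>R$. We first note:

$(\dagger)$ If $R<P\le N$ and $T$ is a $p$-subgroup of $N_M(P)$ containing $P$, then $T^x\le N$ for some $x\in M$ with $P\le S_x$.

Indeed, 2.1(b) gives $y$ with $P\le S_y$ and $T^y\le S$. As $N_S(R^y)$ is an object, 1.4(a) gives $z$ conjugating it into $N$ and conjugating $R^y$ to $R$. Take $x=yz$.

We claim that $Q\le S_g$ for all $g\in M$. Note that $Q\le S_g$ implies $Q^g=Q$. Choose a counterexample $g$ for which $P=S_g\cap N$ has largest dimension. Then $R<P<N$, and $P$ is closed in $N$. The map $c_g|_P$ extends to $PQ$, say as $c_h$ with $h\in M$. So $u=gh^{-1}$ centralizes $P$.

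By 3.1, $N_M(P)=N_{\mathcal L}(P^\star)\cap M$ has characteristic $p$. Apply $(\dagger)$ to a Sylow subgroup of it containing $N_N(P)$. We obtain $x\in M$ with $N_N(P)\le S_x$ and $P_1:=O_p(N_M(P^x))\le N$. By 1.1(b) and the choice of $g$, we have $Q\le S_x$.

If $P_1>P^x$, then $P_1$ has larger dimension than $P$ and is normalized by $u^x$, so $Q\le S_{u^x}$. If $P_1=P^x$, then $u^x\in P^x$, and again $Q\le S_{u^x}$. Since $g=\Pi(x,u^x,x^{-1},h)$, we get $Q\le S_g$, a contradiction.

Thus $M=N_{\mathcal L}(Q^\star)\cap N_{\mathcal L}(R)$, which has characteristic $p$ by 3.1. Finally, $(\dagger)$ with $P=Q$ shows that $N$ is a Sylow subgroup of $M$. ∎

The next result is [Ch2, Theorems 4.3 and 5.1]. It is proved there for arbitrary localities, with no condition on $S$.

**(3.5)** Let $R$ be closed. Assume that all proper overgroups of conjugates of $R$ are objects, and that $N_{\mathcal L}(R)$ is a subgroup with Sylow subgroup $N_S(R)$. Then $\mathcal L$ has an expansion $\mathcal L_1$ to $\Delta\cup R^{\mathcal F}$ with the same fusion system, the same closed subgroups, and $N_{\mathcal L_1}(R)=N_{\mathcal L}(R)$. Any expansion to that set in which the normalizer of $R$ is unchanged is isomorphic to $\mathcal L_1$ over $\mathcal L$. Each partial normal subgroup $\mathcal N$ of $\mathcal L$ is the intersection with $\mathcal L$ of a unique partial normal subgroup of $\mathcal L_1$, namely the one generated by the conjugates of elements of $\mathcal N$.

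**Proof of Theorem A.** By 3.3(a,b), a weakly proper expansion on $\mathcal F$ is generated by $\mathcal L$ and has the same closed subgroups. Necessity in (a) then follows from 3.2.

Conversely, assume that the closed members of $\Delta^+$ are subcentric. The domain of a locality depends only on its closed objects. So we may assume at every stage that $X$ is an object whenever $X^\star$ is.

Well-order the conjugacy classes of closed subgroups in $\Delta^+-\Delta$, with larger dimensions first. Adjoin them one at a time by 3.4 and 3.5, taking unions at limit stages. Expansion does not change the normalizer of an existing object, so these unions are localities by 2.1(c), and every stage is weakly proper. A partial normal subgroup of a union is the same thing as a compatible family of partial normal subgroups of its terms. This constructs $\mathcal L^+$ and proves (c) for it.

Let $\mathcal L'$ be another weakly proper expansion on $\mathcal F$ to $\Delta^+$, and consider the stage at which $R^{\mathcal F}$ is adjoined. Since $R\notin\mathcal F^{cr}$, Lemma 3.2 gives $O_p(N_{\mathcal L'}(R))>R$. So $N_{\mathcal L'}(R)$ already lies in the restriction of $\mathcal L'$ to the earlier objects. By 3.5, the isomorphism between the earlier stages extends. The resulting isomorphism $\mathcal L^+\to\mathcal L'$ is unique because $\mathcal L$ generates $\mathcal L^+$. ∎

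**Example 3.6.** Let $p=2$, let $R$ be an infinite elementary abelian $2$-group, and let $E$ be the natural $2$-dimensional module for $\Sigma_3=\langle a,t\rangle$, where $|a|=3$ and $|t|=2$. Set
$$V=\mathbb F_2[R]\otimes E,\qquad G=V\rtimes(R\times\Sigma_3),\qquad S=VR\langle t\rangle,\qquad \mathcal F=\mathcal F_S(G).$$
We have $C_G(a)=R\times\langle a\rangle$. So either $P\le S$ is conjugate into $R$, and is then not centric, or $C_G(P)$ is a $2$-group and $N_G(P)$ has characteristic $2$. Thus $(G,\mathcal F^c,S)$ satisfies every condition for being proper except the one on $S$.

Since $C_V(R)=0$, we have $N_G(R)=R\times\Sigma_3$. So $R$ is fully normalized, and $O_2(N_{\mathcal F}(R))=R\times\langle t\rangle$ is centric. With 3.2, it follows that the $\mathcal F$-closed set generated by $\mathcal F^c$ and $R$ lies in $\mathcal F^s$. In any expansion on $\mathcal F$ to this set, the normalizer of $R$ contains $R\times\Sigma_3$ and has Sylow subgroup $R\times\langle t\rangle$. That normalizer is not of characteristic $2$.

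## Section 4: Localities from linking categories

In Sections 4 and 5, $S$ is nilpotent of class at most $c$, and $\mathcal F$ is saturated, with a fixed stratification. We use the elementary fact that an automorphism of finite order of a $p$-group, centralizing a normal subgroup and the quotient by it, is a $p$-element.

**Lemma 4.1.** *Let $P\in\mathcal F^c$.*

(a) *$P$ is receptive.*

(b) *If $P\le Q$ and $\phi,\psi\in\operatorname{Hom}_{\mathcal F}(Q,S)$ agree on $P$, then $\psi=c_z\phi$ for some $z\in Z(P)$.*

*Proof.* (a) Take $\beta:N_S(P)\to N_S(P\beta)$ with $P\beta$ good. For an isomorphism $\alpha:X\to P$, the map $\alpha\beta$ extends to a map $\gamma$ on $N_\alpha$. Its image lies in $N_S(P)\beta\cdot C_S(P\beta)=N_S(P)\beta$. So $\gamma\beta^{-1}$ extends $\alpha$.

(b) As $P$ is subnormal in $Q$, we may assume $P\trianglelefteq Q$. For $x\in Q$, the elements $x\phi$ and $x\psi$ differ by an element of $C_S(P\phi)\le P\phi$. So $\psi\phi^{-1}$ is an automorphism of $Q$ centralizing $P$ and $Q/P$, and is a $p$-element. After transport by a suitable isomorphism onto a good conjugate of $Q$, it is induced by an element of $S$. That element centralizes the image of $P$, and so lies in its center. ∎

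Let $\mathcal O$ be the orbit category, with objects $\mathcal F^c$ and morphism sets $\operatorname{Hom}_{\mathcal F}(P,Q)/\operatorname{Inn}(Q)$. Let $\mathcal Z$ be the contravariant functor $P\mapsto Z(P)$ on $\mathcal O$. We write $H^*(\mathcal O;\Phi)$ for the higher limits of a functor $\Phi$. They are computed by the bar complex with terms $\prod_{P_0\to\cdots\to P_k}\Phi(P_0)$.

Following [BLO2], a *linking category* is a category $\mathcal T$ with objects $\mathcal F^c$, together with a functor $\pi:\mathcal T\to\mathcal F$ which is the identity on objects, and homomorphisms $\delta_P:P\to\operatorname{Aut}_{\mathcal T}(P)$. These are required to satisfy:

- (T1) $Z(P)$ acts freely on $\operatorname{Mor}_{\mathcal T}(P,Q)$ through $\delta_P$, and $\pi$ identifies the orbit set with $\operatorname{Hom}_{\mathcal F}(P,Q)$;
- (T2) $\pi(\delta_P(x))=c_x$;
- (T3) $\delta_P(x)f=f\delta_Q(x\pi(f))$ for $f:P\to Q$ and $x\in P$.

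**Lemma 4.2.** *If $H^3(\mathcal O;\mathcal Z)=0$, a linking category exists. If $H^2(\mathcal O;\mathcal Z)=0$, any two are isomorphic by a functor commuting with $\pi$ and the $\delta_P$.*

*Proof.* This is the formal argument of [BLO2, Proposition 3.1], which needs only the equality $C_Q(P\phi)=Z(P)\phi$ and no finiteness. Choose representatives $\tilde u$ for the morphisms $u$ of $\mathcal O$. Choose elements $t(u,v)$ with $\tilde u\tilde v=\widetilde{uv}\,c_{t(u,v)}$. Take both choices to be trivial at identities. Let the morphisms $P\to Q$ be the pairs $(u,x)$ with $u\in\operatorname{Mor}_{\mathcal O}(P,Q)$ and $x\in Q$, and set
$$(u,x)(v,y)=(uv,\ t(u,v)(x\tilde v)y),\qquad \pi(u,x)=\tilde uc_x,\qquad\delta_P(x)=(1,x).$$
Then (T1)–(T3) hold, and the failure of associativity is a $3$-cocycle in $\mathcal Z$. The possible choices of $t$ differ by $2$-cochains in $\mathcal Z$, and such a change alters the cocycle by the corresponding coboundary.

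Every linking category has this form, once lifts of the $\tilde u$ are chosen. Two associative choices of $t$ differ by a $2$-cocycle, and changing the lifts changes $t$ by an arbitrary coboundary. ∎

Fix $\mathcal T$, and lifts $\iota_P:P\to S$ of the inclusions, with $\iota_S=1$. By (T1), a factorization $\pi(f)=\phi\,\pi(g)$ lifts uniquely to a factorization $f=hg$ with $\pi(h)=\phi$. This defines inclusions $\iota_{P,Q}$ by $\iota_{P,Q}\iota_Q=\iota_P$. It also defines the restriction of an isomorphism $g$ to a centric subgroup $P$ of its source, as an isomorphism $P\to P\pi(g)$. Restriction respects composition. By (T3), $\delta_P(x)$ is a restriction of $\delta_S(x)$.

**Lemma 4.3.** *Let $f$ be an isomorphism in $\mathcal T$ with source $P$, and let $P\le Q$.*

(a) *$f$ extends to $Q$ if and only if $\pi(f)$ does, and the extension is then unique.*

(b) *$f$ has a greatest extension $\hat f$. The source of $\hat f$ is closed.*

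*Proof.* (a) A lift of an extension of $\pi(f)$ restricts to $\delta_P(z)f$ for some $z\in Z(P)$, and may be corrected by $\delta_Q(z^{-1})$. By 4.1(b) and (T1), two extensions of $f$ differ by some $\delta_Q(z)$ with $z\in Z(P)$. Restricting to $P$ gives $z=1$.

(b) Use downward induction on $\dim P$. By (a) we may assume that $P$ is closed and that $f$ has a proper extension. By 4.1(a), $f$ has an extension $g$ to $N_{\pi(f)}$. Let $g_1$ be any proper extension of $f$, with source $Q$. Then $P<N_Q(P)\le N_{\pi(f)}$, and $g$ and $g_1$ have the same restriction $h$ to $N_Q(P)$. By induction $\hat h$ and $\hat g$ exist, and they are equal. So $\hat g$ extends $g_1$. The last assertion follows from (a). ∎

The next construction is modelled on the appendix to [Ch1] and on [CG2].

**Proposition 4.4.** *A linking category determines a proper locality $(\mathcal L,\mathcal F^c,S)$ on $\mathcal F$. Every such locality arises in this way, and isomorphic linking categories give rigidly isomorphic localities.*

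*Proof.* Let $\mathcal L$ be the set of isomorphisms $f=\hat f$, and identify $x\in S$ with $\delta_S(x)$. For a word $w=(f_1,\dots,f_n)$, let $P_w$ be the subgroup of elements to which $\pi(f_1),\dots,\pi(f_n)$ can be applied in succession. It is closed, by 4.3(b).

Set $\mathbf D=\{w\mid P_w\in\mathcal F^c\}$. For $w\in\mathbf D$, let $\Pi(w)$ be the greatest extension of the composite of the successive restrictions of the $f_i$, starting on $P_w$. Starting on a smaller centric subgroup gives the same result. The axioms for a partial group therefore follow from those for the groupoid of isomorphisms in $\mathcal T$.

We claim that $S_f=P_f$, with $c_f=\pi(f)$. One inclusion is (T3). Conversely, let $x\in S$ with $x^f=x'\in S$. Then $\Pi(x,f,x'^{-1})$ and $f$ have a common restriction, so they are equal. Hence $P_f^{x^{-1}}\le P_f$. As $x$ has finite order, it normalizes $P_f$, and applying $\pi$ gives $x\in N_{\pi(f)}$. By 4.1(a) and 4.3(a), $f$ extends to $\langle P_f,x\rangle$. So $x\in P_f$.

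Thus $S_w=P_w$, and $(\mathcal L,\mathcal F^c,S)$ is a finite-dimensional pre-locality. For centric $P$ we have $N_{\mathcal L}(P)\cong\operatorname{Aut}_{\mathcal T}(P)$. This group is countable and locally finite, and $C_{\mathcal L}(P)=Z(P)$. By 2.1(c), all subgroups of $\mathcal L$ are countable and locally finite.

A $p$-subgroup containing $S$ normalizes some object $P\trianglelefteq S$. This $P$ is good, so $S$ is a maximal $p$-subgroup of $N_{\mathcal L}(P)$. Hence $\mathcal L$ is a locality.

Its fusion system is the subsystem of $\mathcal F$ generated by the morphisms between centric subgroups. If this is not $\mathcal F$, choose a missing isomorphism whose source $Y$ has largest dimension. We may take $Y$ closed. By 1.4(a) we may assume that the isomorphism is an automorphism of a good $Y$. But $Y$ is not centric, so the automorphism extends to $YC_S(Y)$, which has larger dimension. This is a contradiction. So $\mathcal L$ is a proper locality on $\mathcal F$.

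Conversely, a proper locality $(\mathcal L,\mathcal F^c,S)$ has $C_{\mathcal L}(P)=Z(P)$ for centric $P$ [Ch2, 6.9(b)]. So the sets $\{g\mid P\le S_g,\ P^g\le Q\}$ are the morphism sets of a linking category. With $\iota_P=\mathbf 1$, the construction returns $\mathcal L$.

Finally, an isomorphism $\beta:\mathcal T\to\mathcal T'$ sends $\iota_P$ to $\delta'_P(z_P)\iota'_P$ for some $z_P\in Z(P)$. The functor $f\mapsto\delta'_P(z_P)^{-1}(f\beta)\delta'_Q(z_Q)$ is again an isomorphism of linking categories, and it preserves inclusions. It induces a rigid isomorphism of localities. ∎

## Section 5: Theorem C

We shall show that $H^k(\mathcal O;\mathcal Z)=0$ for $k\ge2$. Let $\mathcal O^\star$ be the full subcategory of $\mathcal O$ on the closed subgroups. The first reduction has analogues in [BLO3] and [M2].

**Lemma 5.1.** *$H^*(\mathcal O;\Phi)\cong H^*(\mathcal O^\star;\Phi)$ for every contravariant functor $\Phi$ to abelian groups.*

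*Proof.* For $P\le R$, restriction $\operatorname{Mor}_{\mathcal O}(R,Q)\to\operatorname{Mor}_{\mathcal O}(P,Q)$ is injective by 4.1(b). It is bijective if $R=P^\star$ and $Q$ is closed. So $\star$ is left adjoint to the inclusion of $\mathcal O^\star$. Composition with $\star$ therefore takes a resolution of the constant functor by sums of representable functors to another such resolution. Now apply Yoneda's lemma. ∎

For a finite group $G$ and a $G$-module $M$, let $\Lambda^*(G;M)$ denote the higher limits, over the $p$-orbit category of $G$, of the functor with value $M$ at $1$ and value $0$ elsewhere [JMO]. We need the following criterion [AKO, Lemma III.5.27]. If $M$ is a finite $\mathbb F_pG$-module and $\Lambda^k(G;M)\neq0$ with $k\geq1$, then there are $p$-subgroups $1<P_1<\dots<P_k$ such that $P_k$ is a Sylow subgroup of $\bigcap_{i<k}N_G(P_i)$ and $M$ contains a copy of $\mathbb F_p[P_k]$.

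**Lemma 5.2.** *Let $G$ be finite with Sylow subgroup $T$ of class at most $c$. Let $M$ be an abelian $p$-group on which $G$ acts, with $[M,T,\dots,T]=0$ ($c$ copies of $T$). If $|T|$ is large enough in terms of $p$ and $c$, then $\Lambda^*(G;M)=0$.*

*Proof.* The functor $\Lambda^*(G;-)$ commutes with directed unions and has long exact sequences. So we may take $M$ to be a finite $\mathbb F_pG$-module. If $T\ne1$, then $\Lambda^0=0$.

Suppose $\Lambda^k\ne0$ with $k\ge1$, and take $P_k\le T$ as in the criterion. If $|P_k|=p^r$, the sum of the elements of $P_k$ lies in the $r$-th power of the augmentation ideal of $\mathbb F_p[P_k]$. Hence $r<c$.

The Sylow condition gives $C_T(P_k)\le P_k$. So $|N_T(X)|\le|X|\,|\operatorname{Aut}(X)|$ whenever $P_k\le X\le T$. Taking normalizers $c$ times leads from $P_k$ to $T$, and this bounds $|T|$. ∎

The passage to infinite groups in the next proof is a case of the method of [O2].

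**Lemma 5.3.** *Let $P$ be closed, centric and good, with $N_S(P)/P$ infinite. Let $\Phi$ be the functor on $\mathcal O^\star$ which equals $\mathcal Z$ on $P^{\mathcal F}$ and vanishes elsewhere. Then $H^*(\mathcal O^\star;\Phi)=0$.*

*Proof.* Set $\Gamma=\operatorname{Out}_{\mathcal F}(P)$ and $M=Z(P)$. Let $E$ be the nerve of the category of objects of $\mathcal O^\star$ under $P$, with its natural $\Gamma$-action.

The stabilizer of a simplex beginning with $[\phi]:P\to Q$ is isomorphic to $N_Q(P\phi)/P\phi$. It is a $p$-group, and is trivial exactly when $\phi$ is an isomorphism. Let $E_\infty$ be the subcomplex of simplices with nontrivial stabilizer. Then the bar complex of $\Phi$ is $\operatorname{Hom}_\Gamma(C,M)$, where $C=C_*(E,E_\infty)$.

Let $R/P\le\operatorname{Out}_S(P)$. By 4.1(a), the morphisms $P\to Q$ fixed by $R/P$ are those that extend to $R$. By the proof of 5.1, they extend uniquely to $R^\star$. So $E^{R/P}$ is the nerve of the category under $R^\star$, which is contractible. Thus every $p$-subgroup of $\Gamma$ has contractible fixed set.

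Write $\Gamma$ as an ascending union of finite groups $\Gamma_n$. Since $\operatorname{Out}_S(P)$ is infinite, 5.2 allows us to assume $\Lambda^*(\Gamma_n;M)=0$ for all $n$. Let $E_n$ consist of the simplices with nontrivial stabilizer in $\Gamma_n$, and let $C^{(n)}$ be the complex of $\Gamma$-modules induced from $C_*(E,E_n)$.

The functor $X\mapsto C_*(E^X)$ is a free resolution of the constant functor on the $p$-orbit category of $\Gamma_n$. So $\operatorname{Hom}_\Gamma(C^{(n)},M)$ computes $\Lambda^*(\Gamma_n;M)$, and is acyclic. Now $C=\varinjlim C^{(n)}$, which gives an exact sequence
$$0\to\bigoplus_n C^{(n)}\to\bigoplus_n C^{(n)}\to C\to0$$
of complexes of free $\mathbb Z\Gamma$-modules. Apply $\operatorname{Hom}_\Gamma(-,M)$. ∎

Let $A$ be the intersection of the closed subgroups of finite index in $S$. It is a finite intersection, so $A$ is closed, normal, and of finite index.

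**Lemma 5.4.** *If $P$ is closed and $N_S(P)/P$ is finite, then $A\le P$. Moreover $A^{\mathcal F}=\{A\}$.*

*Proof.* Set $N_1=N_S(P)$ and $N_{i+1}=N_S(N_i)$. Suppose $|N_i:P|$ is finite. The $N_{i+1}$-conjugates of $P$ are closed subgroups of finite index in $N_i$. Their intersection is a finite intersection, so it has finite index in $N_i$. Hence there are only finitely many such conjugates, and $|N_{i+1}:P|$ is finite. Nilpotence now gives $|S:P|<\infty$, and so $A\le P$.

Being normal, $A$ is good. For $A'\in A^{\mathcal F}$, the group $N_S(A')/A'$ therefore embeds in $S/A$. So $A\le A'$, and equality follows by dimension. ∎

Let $\mathcal H$ be the finite set of overgroups of $A$ in $S$, and let $\mathcal O_A$ be the full subcategory of $\mathcal O$ on its centric members.

Consider the subfunctor of $\mathcal Z$ supported outside $\mathcal H$. Its restriction to $\mathcal O^\star$ has a finite filtration by dimension. By 5.4, the quotients are products of functors as in 5.3. So its higher limits vanish, by 5.1. The quotient functor is supported on $\mathcal H$, which is closed under overgroups. Therefore
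$$H^*(\mathcal O;\mathcal Z)\cong H^*(\mathcal O_A;\mathcal Z).\tag{5.5}$$

Fix a good member of each conjugacy class in $\mathcal H$. For each $P\in\mathcal H$, fix a homomorphism defined on $N_S(P)$ that takes $P$ to that member. Write $\operatorname{Out}_{\mathcal F}(A)$ as an ascending union of finite groups $\Gamma_n$, where $\Gamma_1$ contains $\operatorname{Out}_S(A)$ and the classes of the restrictions to $A$ of these homomorphisms.

Let $\mathcal F_n$ be the groupoid of $\mathcal F$-isomorphisms between members of $\mathcal H$ whose restriction to $A$ represents an element of $\Gamma_n$. It is closed under restriction and extension within $\mathcal H$, and has the same conjugacy classes on $\mathcal H$ as $\mathcal F$. Let $\mathcal O_n$ be the corresponding subcategory of $\mathcal O_A$. Then $\mathcal O_A=\bigcup\mathcal O_n$.

For good $P\in\mathcal H$, the $\mathcal F$-automorphisms centralizing $A$ and $P/A$ form a normal $p$-subgroup, which lies in $\operatorname{Aut}_S(P)$. It follows that $\operatorname{Aut}_{\mathcal F_n}(P)/\operatorname{Aut}_A(P)$ is finite, and that the image of $\operatorname{Aut}_S(P)$ is a Sylow subgroup of it. In particular, $\mathcal O_n$ is a finite category.

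**Proposition 5.6.** *$H^k(\mathcal O_n;\mathcal Z)=0$ for $k\ge2$.*

*Proof.* We realize $\mathcal O_n$ by saturated fusion systems on finite $p$-groups.

Choose a finite subgroup $T$ with $S=AT$, containing an element of $C_S(P)-P$ for each $P\in\mathcal H$ that has one. The groupoid $\mathcal F_n$ has finitely many objects and locally finite automorphism groups. So it has a finite subgroupoid $\mathcal E_0$, closed under restriction, which contains the conjugations by $T$ and represents every morphism modulo conjugation by $A$.

Let $A_1$ be any finite $\operatorname{Aut}_{\mathcal E_0}(A)$-invariant subgroup of $A$ which is large enough that:

- $T\cap A\le A_1$;
- $(T\cap P)\phi\le A_1T$ for each $\phi\in\mathcal E_0$ with source $P$;
- each automorphism in $\mathcal E_0$ induced by an element of $A$ is induced by an element of $A_1$.

Set $S_1=A_1T$ and $\mathcal E=\{\phi c_a\mid\phi\in\mathcal E_0,\ a\in A_1\}$. For $P\in\mathcal H$ set $P_1=P\cap S_1$, so that $P=AP_1$. Then $\mathcal E$ is a finite groupoid, closed under restriction and containing the conjugations by $S_1$. We have $P_1\phi=(P\phi)_1$ for $\phi\in\mathcal E$ with source $P$. Moreover:

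$(*)$ Each morphism of $\mathcal F_n$ agrees up to $A$-conjugation with one in $\mathcal E$, and the latter is unique up to $A_1$-conjugation.

The centralizer of $P_1$ may be larger than that of $P$. To correct for this, let $V$ be the regular $\mathbb F_p$-module of the finite group $\operatorname{Aut}_{\mathcal E}(A)$. The group $S_1$ acts on $V$ through its action on $A$. Set $\widehat P=V\rtimes P_1$ for $P\in\mathcal H$. These are exactly the overgroups of $\widehat A$ in $\widehat S$.

An isomorphism $\phi:P\to Q$ in $\mathcal E$ induces $\widehat\phi:\widehat P\to\widehat Q$, acting as $\phi|_A$ on $V$ and as $\phi$ on $P_1$. Let $\widehat{\mathcal F}$ be the fusion system on $\widehat S$ generated by these maps. Then $\widehat A$ is normal in $\widehat{\mathcal F}$. The isomorphisms between its overgroups are the maps $\widehat\phi c_v$ with $v\in V$, and $\widehat\phi c_v$ determines $\phi$. By $(*)$, these isomorphisms modulo $\widehat A$-conjugation correspond bijectively to those of $\mathcal F_n$ modulo $A$-conjugation.

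Let $P$ be good. By this correspondence, $\operatorname{Aut}_{\widehat S}(\widehat P)$ is a Sylow subgroup of $\operatorname{Aut}_{\widehat{\mathcal F}}(\widehat P)$. Let $\alpha=\widehat\phi c_v$ have image $\widehat P$, and write $N_\alpha=\widehat R$. Then $R\le N_\phi$, so $\phi$ extends to $R$ in $\mathcal F_n$. By $(*)$, it has an extension $\psi$ to $R$ in $\mathcal E$. Then $\widehat\psi c_v$ extends $\alpha$. Thus $\widehat P$ is receptive.

If $X$ is $\widehat{\mathcal F}$-centric and does not contain $\widehat A$, then $\operatorname{Out}_{\widehat A}(X)$ is a nontrivial normal $p$-subgroup of $\operatorname{Out}_{\widehat{\mathcal F}}(X)$. We can now apply [BCGLO, Theorem 2.2] (see [AKO, Theorem I.3.10]). It says that a fusion system on a finite $p$-group is saturated if it is generated on an invariant set of subgroups having good conjugates, and every other centric subgroup $X$ has a nontrivial normal $p$-subgroup of its outer automorphism group induced by the Sylow group. So $\widehat{\mathcal F}$ is saturated.

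By [O1, Theorem 3.4], the center functor of a saturated fusion system on a finite $p$-group has zero higher limits in degrees at least $2$. The subgroups $X\ngeq\widehat A$ contribute nothing to these limits, by [BLO2, Proposition 3.2] and the vanishing of $\Lambda^*(G;M)$ when $O_p(G)\ne1$ [JMO, Proposition 6.1].

Since $V$ is faithful,
$$C_{\widehat S}(\widehat P)=C_V(P_1)\times(C_S(P)\cap S_1).$$
By the choice of $T$, the subgroup $\widehat P$ is centric exactly when $P$ is. So the orbit category on the centric overgroups of $\widehat A$ is $\mathcal O_n$. The functor $\mathcal Z_1:P\mapsto Z(P)\cap S_1$ is a direct summand of its center functor. Hence $H^k(\mathcal O_n;\mathcal Z_1)=0$ for $k\ge2$.

As $A_1$ grows, the functors $\mathcal Z_1$ exhaust $\mathcal Z$. Since $\mathcal O_n$ is finite, the result follows. ∎

**Lemma 5.7.** *$H^1(\mathcal O_n;\mathcal Z)$ is finite.*

*Proof.* Set $\mathcal W(P)=Z(P)\cap A$. The functor $\mathcal Z/\mathcal W$ has finite values, so it suffices to show that $H^1(\mathcal O_n;\mathcal W)=0$.

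Let $t$ be a $1$-cocycle. After adding a coboundary, $t$ vanishes on inclusions. It then takes the same value on a morphism as on its restrictions, and it vanishes on conjugations by $S$.

The subgroup $B=AC_S(A)$ is preserved by every morphism defined on it, so it is centric and good. On the finite group $\operatorname{Out}_{\mathcal F_n}(B)$, the cocycle $t$ vanishes on a Sylow subgroup. So there it is the coboundary of some $m\in\mathcal W(B)$, and $m$ is fixed by $S$. Subtract the coboundary of the constant cochain $m$. Now $t$ vanishes on every morphism whose source contains $B$.

We show that $t=0$ by downward induction on the index of $A$ in the source $P$. Using the fixed homomorphisms to good conjugates, it suffices to treat $\operatorname{Out}_{\mathcal F_n}(P)$ for good $P\ngeq B$.

Let $K$ be the image in this group of the automorphisms centralizing $A$, and set $K_0=K\cap\operatorname{Out}_S(P)$. On $K$, the cocycle $t$ is a homomorphism to a $p$-group, and it vanishes on the Sylow subgroup $K_0$. So $t|_K=0$.

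By the Frattini argument, only the normalizer of $K_0$ remains. By receptivity, its elements extend to the preimage of $K_0$ in $N_S(P)$. This preimage contains $N_B(P)\nleq P$, so induction applies. ∎

**Proof of Theorem C.** The bar complex of $\mathcal O_A$ is the inverse limit of those of the $\mathcal O_n$, under surjective maps. So there are exact sequences
$$0\to{\varprojlim}^1H^{k-1}(\mathcal O_n;\mathcal Z)\to H^k(\mathcal O_A;\mathcal Z)\to\varprojlim H^k(\mathcal O_n;\mathcal Z)\to0.$$
For $k\ge2$ the outer terms vanish, by 5.6 and 5.7. By (5.5), 4.2 and 4.4, there is a proper locality $(\mathcal L,\mathcal F^c,S)$ on $\mathcal F$, unique up to rigid isomorphism.

Let $\Delta_0$ be the set of overgroups of members of $\mathcal F^{cr}$. By 3.3 and Theorem A, restriction to $\Delta_0$ identifies the rigid isomorphism classes of proper localities on $\mathcal F$ with object set $\Delta$ with those having object set $\Delta_0$. This applies to every $\Delta$ in the theorem, and to $\mathcal F^c$. The remaining implication is Theorem B. ∎

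## Section 6: Theorem D

Set $q_j=p^{3^j}$, $k=\bigcup_j\mathbb F_{q_j}$, $\Gamma=PSL_2(k)$ and $\Gamma_j=PSL_2(q_j)$. For $j\ge1$, let $V_j$ be the $k\Gamma$-module of forms of degree $q_j-1$ in variables $X,Y$.

Let $U$ be the Sylow subgroup consisting of the maps $X\mapsto X$, $Y\mapsto Y+aX$, and let $B=N_\Gamma(U)$. Set $U_j=U\cap\Gamma_j$ and $B_j=B\cap\Gamma_j$. Let $w$ be the element $X\mapsto Y$, $Y\mapsto-X$. Recall that $U\cap U^g=1$ for $g\in\Gamma-B$.

Put $v_j=X^{q_j-1}$. Since $\sum_{a\in\mathbb F_{q_j}}(Y+aX)^{q_j-1}=-v_j$, the module $V_j$ is free of rank one over $kU_j$. So it is cohomologically trivial for $\Gamma_j$, and $C_{V_j}(U_j)=kv_j$. Writing $q=q_{j-1}$, define
$$x_j=X^{q_j-1-q(q-1)}(Y^q-X^{q-1}Y)^{q-1},\qquad y_j=x_j(w-1),\qquad e_j=v_j(w-1).$$
Then $B_{j-1}$ fixes $x_j$. The monomial $X^{q_j-q}Y^{q-1}$ occurs in $x_j$, but not in $x_jw$ or $e_j$. Hence
$$y_j\notin ke_j.\tag{6.1}$$

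**Proof of Theorem D(a).** Let $M=\bigoplus V_j\le\widehat M=\prod V_j$, and set $m=(x_j)$. Inside $\widehat M\rtimes\Gamma$, set $G=M\Gamma$ and $S=MU$. The group $U$ acts nilpotently on each $V_j$, so $S$ is metabelian and hypercentral.

Each element of $B$ fixes almost all $x_j$, so $m$ normalizes $MB$ and $S$. The groups $G$ and $G^m$ are proper localities over $S$, with the overgroups of $M$ as objects and with closed subgroups $M$ and $S$. They have the same fusion system, generated by the action of $MB$ on $S$ and that of $\Gamma$ on $M$.

Suppose $\sigma:G\to G^m$ is a rigid isomorphism. For $g\in\Gamma$, the element $g\sigma$ acts on $M$ as $g$ does. So $g\sigma=g\,d(g)$ for a derivation $d:\Gamma\to\widehat M$ vanishing on $U$. Since $w\sigma\in w^mM$, the $j$-th component of $d(w)$ is $-y_j$ for almost all $j$.

On $\Gamma_j$, the $j$-th component of $d$ is inner, given by an element of $C_{V_j}(U_j)=kv_j$. Its value at $w$ therefore lies in $ke_j$, contrary to (6.1). ∎

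**Proof of Theorem D(b).** Now let $M_j=V_j\otimes_kV_j$, a faithful module for $\Gamma\times\Gamma$. Set $M=\bigoplus M_j$, $m_j=x_j\otimes x_j$ and $m=(m_j)$. Inside $(\prod M_j)\rtimes(\Gamma\times\Gamma)$, put
$$S=M(U\times U),\qquad G_1=M(\Gamma\times B),\qquad G_2=\big(M(B\times\Gamma)\big)^m,$$
$$Q_1=O_p(G_1)=M(1\times U),\qquad Q_2=O_p(G_2)=M(U\times1).$$
As before, $S$ is metabelian and hypercentral, and $m$ normalizes $N=M(B\times B)$. So $N$ lies in both $G_i$. Let $\mathcal F$ be generated by $\mathcal F_S(G_1)$ and $\mathcal F_S(G_2)$.

*The system $\mathcal F$ is saturated.* A generator $c_g$ with $g\in G_i$ has domain $S$ if $g\in N$, and domain $Q_i$ otherwise. It preserves each of $M,Q_1,Q_2,S$ that lies in its domain. These four subgroups are therefore the closed subgroups of a stratification, and each is its own only conjugate. Their automorphism groups in $\mathcal F$ are
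$$\Gamma\times\Gamma,\qquad\operatorname{Aut}_{G_1}(Q_1),\qquad\operatorname{Aut}_{G_2}(Q_2),\qquad\operatorname{Aut}_N(S).$$
In each case the automorphisms induced by $S$ form a Sylow subgroup.

The subgroups $Q_i$ and $S$ are receptive because they contain their centralizers in $G_i$. For an automorphism $\alpha=(g,h)$ of $M$, we have $N_\alpha=M$ unless $g$ or $h$ lies in $B$. In that case $\alpha$ is induced by an element of $G_2$ or $G_1$, which extends it to $N_\alpha$. So all closed subgroups are good, and 1.4(b) shows that $\mathcal F$ is saturated.

*No proper locality on $\mathcal F$ exists.* Suppose $\mathcal L$ is one. We have $M=O_p(\mathcal F)\in\mathcal F^{cr}$. So $G=N_{\mathcal L}(M)$ is a group with $C_G(M)=M$ and $G/M=\Gamma\times\Gamma$.

Set $w_1=(w,1)$ and $w_2=(1,w)$. Choose $g_1\in G$ acting on $Q_1$ as $w_1$ does, and $g_2\in G$ acting on $Q_2$ as $w_2^m$ does. Then $[g_1,g_2]\in M$. Fix $j$ such that the $j$-th component of this commutator is zero.

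Let $\overline G$ be the preimage of $\Gamma_j\times\Gamma_j$ in $G/\bigoplus_{i\ne j}M_i$. The images $\bar g_1,\bar g_2$ lie in $\overline G$ and commute. Since $M_j$ is free over $k[U_j\times U_j]$, the group $\overline G$ splits over $M_j$, and all complements to $M_j$ in $M_j(U_j\times U_j)$ are conjugate. We may therefore identify $\overline G$ with $M_j\rtimes(\Gamma_j\times\Gamma_j)$ by an isomorphism which is the identity on $M_j(U_j\times U_j)$.

The prescribed actions on $1\times U_j$ and $U_j\times1$ now give
$$\bar g_1=w_1a,\qquad \bar g_2=w_2^{m_j}b,\qquad\text{with } a\in V_j\otimes v_j,\quad b\in v_j\otimes V_j.$$
The equation $\bar g_1\bar g_2=\bar g_2\bar g_1$ becomes
$$y_j\otimes y_j=m_j(w_2-1)(w_1-1)=b(w_1-1)-a(w_2-1)\ \in\ e_j\otimes V_j+V_j\otimes e_j.$$
By (6.1), there is a linear form $\lambda$ on $V_j$ that kills $e_j$ but not $y_j$. Applying $\lambda\otimes\lambda$ gives a contradiction. ∎
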